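# Square-Root Confidence Sets for Reinforcement Learning: Optimal Regret under Bellman Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellman completeness is the standard condition under which value functions can be learned by regression. Consider $K$ episodes of horizon $H$, each with total reward at most one, and function classes of size $N$ and eluder dimension $d$. The best regret bound known under completeness is $\tilde O(H\sqrt{dK\log N})$, a factor $\sqrt H$ above the lower bound. Existing methods that remove this factor model the conditional variances, and they need much stronger assumptions to do so. We show that completeness alone suffices. Following the Group Square-Root Lasso, we divide each score by the norm of its residuals, so that no variance has to be modeled. The resulting procedure has regret $\tilde O(\sqrt{HdK\log N}+H^2d\log N)$, and the first term is minimax optimal up to logarithms. For linear classes of dimension $p$, the bound is $\tilde O(p\sqrt{HK}+p^2H^2)$. This also improves the result for linear Markov decision processes, where the smallest known second term is $p^5H^3$. The results are statistical: the procedure does not run in polynomial time.

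**Index Terms:** Bellman completeness, eluder dimension, minimax regret, reinforcement learning, self-normalization, Square-Root Lasso

## I. Introduction

Reinforcement learning in large state spaces is commonly reduced to a sequence of regression problems. A learner interacts with an unknown Markov decision process (MDP) for $K\ge2$ episodes of $H$ steps. Episode $k$ starts in a state $s_{k,1}$, which may depend on the past, and the learner follows a policy $\pi_k$. At step $h$, it takes an action $a_{k,h}$ from a finite set. Given $z_{k,h}:=(s_{k,h},a_{k,h})$, the reward $r_{k,h}$ and the next state $s_{k,h+1}$ are drawn from a law $P_h(\cdot\mid z_{k,h})$. Rewards are nonnegative, and from any state and step they sum to at most one almost surely.

Let $V_h^\pi$ be the value function of a policy $\pi$, and let $V_h^*$ and $Q_h^*$ be the optimal value and action-value functions. The regret is
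$$\mathrm{Reg}:=\sum_{k=1}^K\big(V_1^*-V_1^{\pi_k}\big)(s_{k,1}).$$
For a function $g$ of states and actions, put $V_g(s):=\max_a g(s,a)$. Every such $g$ defines a regression model
$$Y_{k,h}(g):=r_{k,h}+V_g(s_{k,h+1})=\mathcal T_hg(z_{k,h})+\text{noise},\tag{1}$$
where $\mathcal T_hg$ is the conditional mean of the response. Classes $\mathcal F_1,\dots,\mathcal F_H$ and $\mathcal F_{H+1}=\{0\}$ are *Bellman complete* if $\mathcal T_h\mathcal F_{h+1}\subseteq\mathcal F_h$ for all $h$. One example is given by linear MDPs [10], in which the mean rewards and the transition laws are linear in $p$ known features. Complete linear spaces [17] form a strictly larger model.

The standard methods under completeness act optimistically over least squares confidence sets. For linear spaces, ELEANOR of Zanette et al. [17] has regret $\tilde O(pH\sqrt K)$. For classes of size $N$ and eluder dimension $d$, GOLF of Jin et al. [9] has regret $\tilde O(H\sqrt{dK\log N})$. The lower bound of Zhou et al. [22] is only of order $p\sqrt{HK}$. (The larger lower bound in [17] allows unit noise in every reward, which is excluded here.) The gap arises because these methods treat the noise in (1) as if it had variance one at every step. For $g=Q^*_{h+1}$, the variances in fact sum to $O(1)$ over a whole episode, a property exploited for finite MDPs by Azar et al. [2].

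Agarwal et al. [1], He et al. [7] and Zhao et al. [19] gained the factor $\sqrt H$ by estimating the variances and using them as regression weights. The method of [7] is for linear MDPs. The methods of [1], [19] allow general classes, but assume that
$$\mathbb E[r+V(s')\mid z]\in\mathcal F_h\quad\text{and}\quad\mathbb E[(r+V(s'))^2\mid z]\in\mathcal F_h\quad\text{for every }V\text{ with values in }[0,1].\tag{2}$$
The condition on second moments is described in [19] as crucial for the sharper bound. For linear spaces, (2) essentially forces a linear MDP. The variance-dependent bounds of Wang et al. [15] require completeness of a class of return distributions. To our knowledge, the optimal dependence on $H$ under Bellman completeness itself has remained open, even for linear spaces.

For linear MDPs, the optimal rate is known only for very large $K$. In our normalization, the bounds of [7] and [1] contain the additional terms $p^7H^7$ and $p^6H^5$. Zhao et al. [21] recently reduced this term to $p^5H^3$.

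A similar difficulty arises in sparse regression, where the tuning parameter depends on a noise level that is hard to estimate. The Square-Root Lasso of Belloni et al. [3] and the Group Square-Root Lasso of Bunea, Lederer and She [5] avoid this estimation. The optimality conditions in [5] read
$$\frac{\|(X'(Y-X\hat\beta))^j\|_2}{\|Y-X\hat\beta\|_2}\le\lambda\sqrt{T_j/n}$$
for each group $j$ of size $T_j$. The score is divided by the norm of the residuals, and the noise level cancels.

We apply this idea to all the models (1) at once, with weighted residuals as in [4]. Let $\mathcal G_h\supseteq\mathcal F_h$ be the class used to fit them. A *contrast* at step $h$ is a triple $c=(g,f,f')\in\mathcal F_{h+1}\times\mathcal G_h\times\mathcal G_h$, and we write $\delta_c:=f'-f$. Given weights $x_{i,h}(c)\in[-\frac12,\frac12]$, a tolerance $\rho\ge0$ and a tuning parameter $\lambda$, define
$$S_{k,h}(c):=\sum_{i\le k}\Big\{x_{i,h}(c)\big(Y_{i,h}(g)-f(z_{i,h})\big)-\rho|x_{i,h}(c)|\Big\},$$
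$$R_{k,h}(c):=\sum_{i\le k}x_{i,h}(c)^2\big(Y_{i,h}(g)-f(z_{i,h})\big)^2,\qquad T_{k,h}(c):=\frac{S_{k,h}(c)}{\sqrt{\lambda^2+R_{k,h}(c)}}.$$
The *square-root confidence sets* are $\mathcal C_{1,h}(g):=\mathcal G_h$ and
$$\mathcal C_{k+1,h}(g):=\big\{f\in\mathcal C_{k,h}(g):\ T_{k,h}(g,f,f')\le\lambda\text{ for all }f'\in\mathcal G_h\big\}.\tag{3}$$
Starting from $\mathcal J_{k,H+1}:=\{0\}$, the candidates for $Q_h^*$ and the policy in episode $k$ are
$$\mathcal J_{k,h}:=\mathcal F_h\cap\bigcup_{g\in\mathcal J_{k,h+1}}\mathcal C_{k,h}(g),\qquad\pi_{k,h}(s)\in\arg\max_a\max_{f\in\mathcal J_{k,h}}f(s,a).\tag{4}$$

The paper makes four contributions.

(a) We show that (3)–(4) attains the regret $\tilde O(\sqrt{HdK\log N}+H^2d\log N)$ under Bellman completeness alone, and that the first term is optimal.

(b) We show that $K$ can be replaced by the total variance of the optimal value function, with a tuning parameter that is free of all variances.

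(c) We obtain $\tilde O(p\sqrt{HK}+p^2H^2)$ for complete linear spaces, and hence for linear MDPs.

(d) We construct weights under which the widths of the sets (3) are controlled by the square root of a residual sum of squares, for all responses simultaneously and for every data sequence.

Section II treats (a), (b) and (c), and Section III treats (d). All proofs are in the Appendix.

## II. Theoretical Properties of the Square-Root Confidence Sets

This section concerns the procedure (3)–(4) with the weights of Section III. We write $\lesssim$ for inequalities up to absolute constants. The symbol $\tilde O$ hides logarithms of $H$, $K$, $p$ and the inverse failure probability, but never $\log N$. Maxima over empty sets are zero. The expectation given the first $k-1$ episodes and $s_{k,1}$ is denoted by $\mathbb E_k$.

### A. Regret

We use a version of completeness that allows an approximation error and, as in [9], an auxiliary class.

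**Bellman Completeness Condition (BC).** Let $\mathcal F_h\subseteq\mathcal G_h$ be classes with values in $[0,1]$ and $[0,2]$, respectively. Let $\mathcal F_{H+1}=\{0\}$ and $|\mathcal G_h|\le N$, where $N\geq2$. The condition holds with tolerance $\rho\in[0,1]$ if, for each $h$, there is a map $g\mapsto g^\sharp$ from $\mathcal F_{h+1}$ to $\mathcal G_h$ such that
$$\|g^\sharp-\mathcal T_hg\|_\infty\le\rho,$$
and the iterates $q_{H+1}:=0$, $q_h:=q_{h+1}^\sharp$ satisfy $q_h\in\mathcal F_h$.

The learner knows the classes and $\rho$, but not the maps. The requirement on $q_h$ is automatic if $\mathcal F_h=\mathcal G_h$. If moreover $\rho=0$, BC is the usual condition $\mathcal T_h\mathcal F_{h+1}\subseteq\mathcal F_h$.

Let $d\ge1$ bound the eluder dimension [14] of every $\mathcal G_h$ at scale $1/K$. This means that $m\le d$ whenever there are $\varepsilon\ge1/K$, points $z_1,\dots,z_m$, and differences $\delta_1,\dots,\delta_m$ of members of $\mathcal G_h$ with
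$$|\delta_i(z_i)|>\varepsilon\quad\text{and}\quad\sum_{j<i}\delta_i(z_j)^2\le\varepsilon^2\quad\text{for all }i.$$
The analysis uses a transposed notion. A set of contrasts at one step is *free* if it can be ordered as $c_1,\dots,c_m$ so that, for some points $z_1,\dots,z_m$,
$$|\delta_{c_i}(z_i)|>1/K\quad\text{and}\quad\sum_{j<i}\delta_{c_j}(z_i)^2<\delta_{c_i}(z_i)^2\quad\text{for all }i.\tag{5}$$
The empty set is free. Let $D$ be the largest size of a free set, or $D:=1$ if this size is zero.

**Lemma II.1.** *We have $D\le16d\lceil\log_2(2K)\rceil$. If each $\mathcal G_h$ lies in a linear space of dimension $p$, then $D\lesssim p\log(pK)$.*

The noise enters through the total variance
$$\Lambda:=\sum_{k=1}^K\mathbb E_k\sum_{h=1}^H\epsilon_{k,h}^2,\qquad\epsilon_{k,h}:=r_{k,h}+V^*_{h+1}(s_{k,h+1})-Q_h^*(z_{k,h}),$$
and through the event
$$\mathcal A:=\Big\{\max_{k,h,g,f'}T_{k,h}(g,g^\sharp,f')\le\lambda\Big\}.$$
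We state the main result on $\mathcal A$, and bound the probability of $\mathcal A$ in Lemma II.2.

**Theorem II.1.** *Assume BC. Let $\alpha\in(0,1)$ and $\lambda^2\ge\max\{1+3\log N,\ \log(1/\alpha)\}$. There is an event $\mathcal B$ of probability at least $1-2\alpha$ such that, on $\mathcal A\cap\mathcal B$,*
$$\mathrm{Reg}\lesssim\lambda\sqrt{HD\Lambda}+\lambda^2H^2D+\rho HK\sqrt D.$$
*Moreover, $\Lambda\le4\sum_kV_1^*(s_{k,1})\le4K$.*

**Remark II.1.** The bound adapts to small variances and to small optimal values. If $\rho=0$ and the MDP is deterministic, it depends on $K$ only through logarithms.

**Remark II.2.** Since $\min\{K,H^2d\log N\}\le H\sqrt{dK\log N}$, the resulting rate is never worse than that of GOLF in terms of $d$. GOLF also covers problems that have small Bellman eluder dimension but large eluder dimension. Theorem II.1 does not address those.

### B. Optimality

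The next result shows that the leading term is sharp, also when $\log N$ is much smaller than $d$. It combines the chain construction of [22] with the multi-task construction in [12, Chapter 24].

**Theorem II.2.** *Let $t\ge1$, $m\ge2$ and $K\ge mt^2H$ be integers. There are classes $\mathcal F_h=\mathcal G_h$ of size $m^t$, each in a linear space of dimension $mt$, and a family of MDPs that satisfy BC for these classes with $\rho=0$, such that every learner has*
$$\mathbb E\,\mathrm{Reg}\ge\frac{t\sqrt{mHK}}{128}$$
*on some member of the family.*

Here $\log N=t\log m$. Both $D$ and the eluder dimension are $O(mt\log(mtK))$, by Lemma II.1 and the bound for linear classes in [14]. The lower bound is therefore $\sqrt{HdK\log N}$ up to logarithms of $m$, $t$ and $K$. For $m=2$, the family consists of linear MDPs of dimension $2t+1$, which recovers the order $p\sqrt{HK}$.

### C. Choice of the Tuning Parameter

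The parameter $\lambda$ has to dominate a self-normalized quantity. It therefore depends only on the number of tests.

**Lemma II.2.** *Assume BC. If $\lambda\ge4\sqrt{\log(HKN^2/\alpha)}$, then $\mathbb P(\mathcal A)\ge1-\alpha$.*

**Corollary II.1.** *Let $\lambda=4\sqrt{\log(HKN^2/\alpha)}$. Each of the following holds with probability at least $1-3\alpha$, and in each of them $\Lambda\le4K$.*

*(i) If BC holds with $\rho\le2/K$, then, with $L:=\log(K)\log(HKN/\alpha)$,*
$$\mathrm{Reg}\lesssim\sqrt{Hd\Lambda L}+H^2dL.$$

*(ii) Let $\mathcal L_h$ be $p$-dimensional spaces of bounded functions with $\mathcal T_h\mathcal L_{h+1}\subseteq\mathcal L_h$, where $\mathcal L_{H+1}=\{0\}$. Run the procedure on the nets specified in the proof. Then, with $\ell:=\log(pHK/\alpha)$,*
$$\mathrm{Reg}\lesssim p\ell\sqrt{H\Lambda}+p^2H^2\ell^2.$$

**Remark II.3.** The two theorems determine the minimax regret, up to logarithms, for $\log N\lesssim d$ and $K\gtrsim H^3d\log N$. For linear MDPs this range is $K\gtrsim p^2H^3$, whereas the bound of [21] requires $K\gtrsim p^8H^5$. We do not know whether the term $H^2d\log N$ can be removed.

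## III. Construction of the Weights

The weights must be chosen before the responses are seen, and without knowledge of the variances. Confidence sets with residual-based radii are known for linear models [18], [20]. Their extensions to general classes [8], [13] have $d$ in place of $\sqrt d$ in the leading term, which would not suffice here. The danger is that a single noisy observation inflates the denominators of many tests. We counter it by giving little weight to observations at which many relevant contrasts are large.

Fix $h$ and drop it from the notation. The active contrasts and the width in episode $k$ are
$$\mathcal E_k:=\{(g,f,f'):g\in\mathcal J_{k,h+1},\ f,f'\in\mathcal C_k(g)\},\qquad w_k(z):=\max_{c\in\mathcal E_k}|\delta_c(z)|.$$
The largest active residual and the corresponding residual sum of squares are
$$\hat\epsilon_k:=\max_{(g,f,f')\in\mathcal E_k}|Y_k(g)-f(z_k)|,\qquad\mathrm{RSS}_k:=\sum_{i\le k}\hat\epsilon_i^2.$$
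Both $w_k$ and $\hat\epsilon_k$ are at most $2$. For $c=(g,f,f')$, put $\bar c:=(g,f',f)$ and define the slack
$$\psi_k(c):=\lambda\sqrt{4\lambda^2+2R_k(c)+2R_k(\bar c)+\mathrm{RSS}_k/D}\;-\;S_k(c)-S_k(\bar c).\tag{6}$$
In particular, $\psi_0=2\lambda^2$.

Let $\mathcal M_k$ be the convex hull of the indicator vectors of the free subsets of $\mathcal E_k$. Before episode $k$, compute
$$\mu_k:=\arg\max_{\mu\in\mathcal M_k}\sum_c\mu(c)\big\{\psi_{k-1}(c)+1-\log\mu(c)\big\},\tag{7}$$
with $0\log0=0$. The objective is strictly concave, so the maximizer is unique. The weights are
$$x_k(c):=\frac{w_k(z_k)\,\delta_c(z_k)}{2\sum_{c'}\mu_k(c')\,\delta_{c'}(z_k)^2}\quad\text{if }c\in\mathcal E_k\text{ and }w_k(z_k)>1/K,\tag{8}$$
and $x_k(c):=0$ otherwise.

The entropy on a polytope of indicator vectors is borrowed from Component Hedge [11]. The measure $\mu_k$ acts as a nonlinear analogue of a volumetric spanner [6]. The next theorem is deterministic and does not use BC.

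**Theorem III.1.** *Let $\lambda^2\ge1+3\log N$. For every data sequence, the weights (8) are well defined and satisfy $|x_k(c)|\le\frac12$, and*
$$\sum_{k=1}^Kw_k(z_k)\le56\lambda\sqrt{D\,\mathrm{RSS}_K}+13\lambda^2D+28\rho K\sqrt D.$$

Problem (7) is a finite concave program, but its polytope can have $N^{O(D)}$ vertices. Like ELEANOR and GOLF, the procedure is thus not computationally efficient. For linear MDPs, the methods of [1], [7], [21] are efficient, and our improvement over them concerns the regret only.

## Appendix

### Proofs for Section II

These proofs use Theorem III.1, whose proof is independent of them. We also use a standard fact.

**Lemma A.1.** *Let $Z_k\in[0,b]$ be determined by the first $k$ episodes. Each of the inequalities*
$$\sum_kZ_k\le2\sum_k\mathbb E_kZ_k+b\log\frac1\alpha,\qquad\sum_k\mathbb E_kZ_k\le2\sum_kZ_k+2b\log\frac1\alpha$$
*holds with probability at least $1-\alpha$.*

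*Proof.* For $y\in[0,1]$, we have $e^y\le1+2y$ and $e^{-y}\le1-y/2$. Hence $\exp\{\sum_k(Z_k-2\mathbb E_kZ_k)/b\}$ and $\exp\{\sum_k(\frac12\mathbb E_kZ_k-Z_k)/b\}$ have expectation at most one. Apply Markov's inequality. ∎

*Proof of Theorem II.1.* We bound the regret by the widths, and then the residuals by the total variance and the widths. Theorem III.1 closes the loop. Put
$$u_{k,h}:=w_{k,h}+\rho\le3,\qquad\Delta_k:=\mathbb E_k\sum_hu_{k,h}(z_{k,h}),\qquad\Delta:=\sum_k\Delta_k.$$

*Step 1: the regret.* Fix $k$, and suppose that $g^\sharp\in\mathcal C_{k,h}(g)$ for all $h$ and $g$. This event is determined before episode $k$, and it contains $\mathcal A$. By backward induction, $q_h\in\mathcal J_{k,h}$ for all $h$. The definition of the width gives
$$|f-\mathcal T_hg|\le u_{k,h}\qquad\text{for all }g\in\mathcal J_{k,h+1}\text{ and }f\in\mathcal C_{k,h}(g).\tag{9}$$
Write $\pi=\pi_k$. Let $W_h(s)$ be the expectation of $\sum_{j\ge h}u_{k,j}(z_j)$ along a trajectory of $\pi$ that is in state $s$ at step $h$. Thus $W_{H+1}=0$ and $W_1(s_{k,1})=\Delta_k$. We claim that
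$$|V_f-V_h^\pi|\le W_h\qquad\text{for all }f\in\mathcal J_{k,h}.\tag{10}$$

This is trivial for $H+1$. Assume it for $h+1$, and let $z=(s,\pi_h(s))$. Every $f\in\mathcal J_{k,h}$ belongs to $\mathcal C_{k,h}(g)$ for some $g\in\mathcal J_{k,h+1}$. By (9),
$$|f(z)-V_h^\pi(s)|\le u_{k,h}(z)+\mathbb E\big[\,|V_g-V_{h+1}^\pi|(s')\mid z\big]\le W_h(s).$$
The choice of the policy in (4) gives $f(z)\le V_f(s)\le\max_{f'\in\mathcal J_{k,h}}f'(z)$. Both ends are within $W_h(s)$ of $V_h^\pi(s)$, which proves (10).

Since $\mathcal T_h$ is nonexpansive in the supremum norm, $\|q_h-Q_h^*\|_\infty\le(H-h+1)\rho$. Hence $|V_{q_h}-V_h^*|\le W_h$. Together with (10), this yields
$$0\le V_h^*-V_h^\pi\le2W_h,\qquad\gamma_h:=\max_{f\in\mathcal J_{k,h}}|V_f-V_h^*|\le\min\{1,3W_h\}.\tag{11}$$
In particular, $\mathrm{Reg}\le2\Delta$ on $\mathcal A$.

*Step 2: the residuals.* We stay on the event of Step 1. With $z=z_{k,h}$ and $s'=s_{k,h+1}$,
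$$Y_{k,h}(g)-f(z)=\epsilon_{k,h}+(V_g-V^*_{h+1})(s')-\mathbb E\big[(V_g-V^*_{h+1})(s')\mid z\big]+(\mathcal T_hg-f)(z).$$
By (9), it follows that
$$\hat\epsilon_{k,h}\le|\epsilon_{k,h}|+\gamma_{h+1}(s')+\mathbb E[\gamma_{h+1}(s')\mid z]+u_{k,h}(z).$$
By (11), $\mathbb E_k\gamma_{h+1}(s')^2\le3\,\mathbb E_kW_{h+1}(s')\le3\Delta_k$. Jensen's inequality gives the same bound for the third term, and $u_{k,h}^2\le3u_{k,h}$. Therefore
$$\mathbb E_k\sum_h\hat\epsilon_{k,h}^2\le4\Big(\mathbb E_k\sum_h\epsilon_{k,h}^2+6H\Delta_k+3\Delta_k\Big)\le4\,\mathbb E_k\sum_h\epsilon_{k,h}^2+36H\Delta_k.\tag{12}$$

*Step 3: the combination.* Let $\mathcal B$ be the event on which the first inequality of Lemma A.1 holds for $Z_k=\sum_h\hat\epsilon_{k,h}^2\le4H$, and the second holds for $Z_k=\sum_hu_{k,h}(z_{k,h})\le3H$. On $\mathcal A\cap\mathcal B$, inequality (12) gives
$$\sum_h\mathrm{RSS}_{K,h}\le8\Lambda+72H\Delta+4H\lambda^2.$$
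On the same event, Theorem III.1 and the Cauchy–Schwarz inequality give
$$\Delta\le112\lambda\Big(HD\sum_h\mathrm{RSS}_{K,h}\Big)^{1/2}+32\lambda^2HD+58\rho HK\sqrt D.$$
Thus, for an absolute constant $C$,
$$\Delta\le C\big(\lambda\sqrt{HD\Lambda}+\lambda H\sqrt{D\Delta}+\lambda^2HD+\rho HK\sqrt D\big).$$
Since $C\lambda H\sqrt{D\Delta}\le\Delta/2+C^2\lambda^2H^2D/2$, the regret bound follows.

*Step 4: the total variance.* Fix an episode, drop $k$, and put
$$M_h:=\sum_{j<h}r_j+V_h^*(s_h)\in[0,2],\qquad\Gamma_h:=V_h^*(s_h)-Q_h^*(z_h)\ge0.$$
Then $M_{h+1}=M_h-\Gamma_h+\epsilon_h$, and $\epsilon_h$ is conditionally centered. Consequently,
$$\sum_h\mathbb E\,\Gamma_h=(V_1^*-V_1^\pi)(s_1),\qquad\mathbb EM_{h+1}^2\ge\mathbb EM_h^2-4\,\mathbb E\,\Gamma_h+\mathbb E\epsilon_h^2.\tag{13}$$
As $M_{H+1}\in[0,1]$, we have $\mathbb EM_{H+1}^2\le V_1^\pi(s_1)$. Summing over $h$ gives
$$\sum_h\mathbb E\epsilon_h^2\le V_1^\pi(s_1)+4(V_1^*-V_1^\pi)(s_1)\le4V_1^*(s_1).\qquad∎$$

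*Proof of Lemma II.1.* Take a sequence as in (5), and write $\delta_i=\delta_{c_i}$. Its subsequences also satisfy (5). Split it into at most $\lceil\log_2(2K)\rceil$ subsequences, on each of which $\varepsilon<|\delta_i(z_i)|\le2\varepsilon$ for some $\varepsilon\ge1/K$.

Consider one of them, of length $m$. Then $\sum_i\sum_{j<i}\delta_j(z_i)^2\le4m\varepsilon^2$. Keep each index independently with probability $1/8$. Call a kept index $j$ bad if the sum of $\delta_j(z_i)^2$ over the kept indices $i>j$ exceeds $\varepsilon^2$. The expected number of kept indices is $m/8$, and that of bad indices is at most $4m/64$. Some outcome therefore has at least $m/16$ kept indices that are not bad. In reverse order, they form a sequence as in the definition of the eluder dimension. Hence $m\le16d$.

For the second claim, we may assume that the span of $\mathcal G_h$ has dimension exactly $p$. By Auerbach's lemma, it has a basis $\phi=(\phi_1,\dots,\phi_p)$ with $\|\phi_l\|_\infty=1$ and $\|\theta\|_\infty\le\|\theta'\phi\|_\infty$ for all $\theta\in\mathbb R^p$. Take a sequence of length $m$ as in (5), write $\delta_i=\theta_i'\phi$, and put
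$$\Sigma_i:=(pK^2)^{-1}I+\sum_{j\le i}\theta_j\theta_j'.$$
By (5), $\phi(z_i)'\Sigma_{i-1}\phi(z_i)\le2\delta_i(z_i)^2$. The Cauchy–Schwarz inequality then gives $\theta_i'\Sigma_{i-1}^{-1}\theta_i\ge\frac12$. Since $\|\theta_i\|_2^2\le4p$,
$$(3/2)^m\le\frac{\det\Sigma_m}{\det\Sigma_0}\le(1+4pK^2m)^p.$$
This implies $m\lesssim p\log(pK)$. ∎

*Proof of Theorem II.2.* There is a live state, in which every episode starts, and an absorbing state without rewards. The actions are $a\in\{1,\dots,m\}^t$. Put $\beta:=\frac t2\sqrt{mH/K}\le1$. For a parameter $v\in\{1,\dots,m\}^{H\times t}$, define
$$\kappa_h(a):=\frac1{4H}\Big(1+\frac\beta t\sum_{i=1}^t\mathbf 1\{a_i=v_{h,i}\}\Big)\in\Big[\frac1{4H},\frac1{2H}\Big].$$
In the live state at step $h$, action $a$ leads to reward one and absorption with probability $\kappa_h(a)$. Otherwise the reward is zero and the state stays live.

In the live state, $V_h^*$ is at most $\frac12$ and does not depend on $v$. Moreover, $Q_h^*=V_{h+1}^*+\kappa_h(a)(1-V_{h+1}^*)$ depends on $v$ only through its $h$th row. Let $\mathcal F_h$ consist of the $m^t$ possible functions $Q_h^*$. They lie in the span of the functions $\mathbf 1\{\text{live},\,a_i=j\}$. Every $g\in\mathcal F_{h+1}$ has $V_g=V_{h+1}^*$, so $\mathcal T_hg=Q_h^*\in\mathcal F_h$. Thus BC holds with $\rho=0$.

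Given the learner's internal randomness, the action that it would take at step $h$, if still live, is determined at the start of the episode. Let $n_{h,i}(j)$ count the episodes in which this action has $i$th coordinate $j$. The state is live at step $h$ with probability at least $\frac12$. The identity in (13) therefore gives
$$\mathbb E\,\mathrm{Reg}\ge\frac\beta{16Ht}\sum_{h,i}\mathbb E\big[K-n_{h,i}(v_{h,i})\big].\tag{14}$$

Fix $(h,i)$ and all other entries of $v$. Let $\mathbb P^j$ be the law of the interaction when $v_{h,i}=j$, including the auxiliary value $j=0$. The Bernoulli divergence satisfies $\mathrm{kl}(y,y')\le(y-y')^2/(y'(1-y'))$. By the chain rule,
$$\mathrm{KL}(\mathbb P^0,\mathbb P^j)\le\frac{\beta^2}{2Ht^2}\,\mathbb E^0n_{h,i}(j).$$
Since $\sum_jn_{h,i}(j)=K$, the inequalities of Pinsker and Jensen yield
$$\frac1m\sum_{j=1}^m\mathbb E^jn_{h,i}(j)\le\frac Km+K\sqrt{\frac{K\beta^2}{4mHt^2}}\le\frac{3K}4.$$
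Averaging (14) over $v$ gives the lower bound $\beta K/64=t\sqrt{mHK}/128$. ∎

*Proof of Lemma II.2.* Fix $h$ and $c=(g,g^\sharp,f')$, and put $X_k:=x_{k,h}(c)\big(Y_{k,h}(g)-g^\sharp(z_{k,h})\big)$. By Theorem III.1, $|X_k|\le1$. Given the history up to and including $z_{k,h}$, the weight is determined, and the mean of $X_k$ is at most $\rho|x_{k,h}(c)|$.

For $|y|\le\frac12$, we have $\exp(y-y^2)\le1+y$. Hence $\exp\{\eta S_{k,h}(c)-\eta^2R_{k,h}(c)\}$ is a supermartingale in $k$ for every $\eta\in(0,\frac12]$. Apply the maximal inequality for nonnegative supermartingales, and take a union bound over $h$, $g$, $f'$ and $\eta\in\{2^{-1},\dots,2^{-K}\}$. With probability at least $1-HKN^2e^{-\lambda^2/16}\ge1-\alpha$, we obtain
$$S_{k,h}(c)\le\eta R_{k,h}(c)+\frac{\lambda^2}{16\eta}$$
for all these choices and all $k$.

Put $\tau:=\sqrt{\lambda^2+R_{k,h}(c)}$, so that $\lambda\le\tau\le\lambda\sqrt{1+K}$. The grid contains a point $\eta\in[\lambda/(4\tau),\lambda/(2\tau)]$. For this point, the right-hand side is at most $\lambda\tau/2+\lambda\tau/4\le\lambda\tau$. ∎

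*Proof of Corollary II.1.* The chosen $\lambda$ meets the requirement of Theorem II.1. For $\rho\le2/K$, the third term of that theorem is absorbed by the second. Part (i) now follows from Lemmas II.1 and II.2.

In (ii), backward induction gives $Q_h^*\in\mathcal L_h$. Let $\mathcal F_h$ be a maximal $1/K$-separated subset of $\{f\in\mathcal L_h:0\le f\le1\}$ in the supremum norm. Let $\mathcal G_h$ be the union of $\mathcal F_h$ and such a subset of $\{f\in\mathcal L_h:0\le f\le2\}$. A volume comparison gives $|\mathcal G_h|\le N:=2(1+4K)^p$.

Choose $q_h\in\mathcal F_h$ within $1/K$ of $Q_h^*$, and set $q_{h+1}^\sharp:=q_h$. For every other $g\in\mathcal F_{h+1}$, let $g^\sharp$ be a member of $\mathcal G_h$ closest to $\mathcal T_hg$. Then BC holds with $\rho=2/K$. Finally, $\lambda^2\lesssim p\ell$, and $D\lesssim p\ell$ by Lemma II.1. Theorem II.1 and Lemma II.2 give the claim. ∎

### Proofs for Section III

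Let $\Psi_{k-1}$ be the objective in (7), and let $\Phi_{k-1}:=\Psi_{k-1}(\mu_k)$ be its maximum over $\mathcal M_k$. Two lemmas prepare the proof of Theorem III.1.

**Lemma A.2.** *If $w_k(z)>1/K$, then $\sum_c\mu_k(c)\,\delta_c(z)^2\ge w_k(z)^2$.*

*Proof.* We first check that $\psi_{k-1}\ge0$ on $\mathcal E_k$. This is clear for $k=1$. For $k>1$ and $c\in\mathcal E_k$, both $c$ and $\bar c$ passed the test (3) after episode $k-1$. Hence
$$S_{k-1}(c)+S_{k-1}(\bar c)\le\lambda\sqrt{\lambda^2+R_{k-1}(c)}+\lambda\sqrt{\lambda^2+R_{k-1}(\bar c)}\le\lambda\sqrt{4\lambda^2+2R_{k-1}(c)+2R_{k-1}(\bar c)}.$$

Now suppose that the claim fails at $z$. Choose $c^+\in\mathcal E_k$ with $|\delta_{c^+}(z)|=w_k(z)$. Then $\mu_k(c^+)<1$. Write $\mu_k$ as a convex combination of indicators of free sets. Some set $I$ with a positive coefficient satisfies
$$\sum_{c\in I}\delta_c(z)^2<\delta_{c^+}(z)^2.$$
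Thus $c^+\notin I$, and appending $c^+$ with the point $z$ shows that $I\cup\{c^+\}$ is free. By moving weight from $I$ to $I\cup\{c^+\}$, we can increase the coordinate $\mu_k(c^+)$ alone and stay in $\mathcal M_k$. The derivative of the objective in this direction is $\psi_{k-1}(c^+)-\log\mu_k(c^+)>0$. This contradicts the optimality of $\mu_k$. ∎

**Lemma A.3.** *With $y(c):=\psi_k(c)-\psi_{k-1}(c)$,*
$$\Phi_k-\Phi_{k-1}\le\sum_c\mu_k(c)\big(e^{y(c)}-1\big).$$

*Proof.* Write $\mu=\mu_k$, and discard the coordinates that vanish on all of $\mathcal M_k$. The remaining coordinates of $\mu$ are positive, because the entropy has infinite slope at zero. For $\nu\in\mathcal M_k$,
$$\Psi_{k-1}(\nu)-\Psi_{k-1}(\mu)=\sum_c(\nu-\mu)(\psi_{k-1}-\log\mu)-\sum_c\Big(\nu\log\frac\nu\mu-\nu+\mu\Big).$$
The first sum is nonpositive, by the optimality of $\mu$. In each coordinate, $\nu y-\nu\log(\nu/\mu)+\nu\le\mu e^y$. Therefore
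$$\Psi_k(\nu)=\Psi_{k-1}(\nu)+\sum_c\nu y\le\Phi_{k-1}+\sum_c\mu\,(e^y-1).$$
By (3) and (4), the sets $\mathcal C_{k,h}(g)$ and $\mathcal J_{k,h}$ decrease in $k$. Hence $\mathcal M_{k+1}\subseteq\mathcal M_k$, and we may take the maximum over $\nu\in\mathcal M_{k+1}$. ∎

*Proof of Theorem III.1.* Fix $k$, and abbreviate $\mu=\mu_k$ and $x=x_k$. By Lemma A.2, the weights are well defined, and
$$|x(c)|\le\tfrac12,\qquad\sum_c\mu(c)x(c)^2\le\tfrac14.\tag{15}$$
Also $\sum_c\mu(c)\le D$, by the definition of $\mathcal M_k$.

Let $c\in\mathcal E_k$. Since $x(\bar c)=-x(c)$, the response cancels from the increment of $S(c)+S(\bar c)$. This increment equals $x(c)\delta_c(z_k)-2\rho|x(c)|$. The expression under the root in (6) grows by at most $(4x(c)^2+1/D)\hat\epsilon_k^2$. By concavity of the square root, we can write $y(c)=y^+(c)-y^-(c)$, where
$$y^-(c):=x(c)\delta_c(z_k)\in[0,1],\qquad0\le y^+(c)\le\frac{\lambda\,(4x(c)^2+1/D)\,\hat\epsilon_k^2}{2\sqrt{4\lambda^2+\mathrm{RSS}_{k-1}/D}}+2\rho|x(c)|\le3.$$
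On these ranges,
$$e^{y^+-y^-}-1\le(e^{y^+}-1)+(e^{-y^-}-1)\le7y^+-\tfrac12y^-.\tag{16}$$

By (8),
$$\sum_c\mu(c)y^-(c)=\tfrac12w_k(z_k)\,\mathbf 1\{w_k(z_k)>1/K\}.$$
By (15) and the Cauchy–Schwarz inequality,
$$\sum_c\mu(c)y^+(c)\le\frac{\lambda\sqrt D\,\hat\epsilon_k^2}{\sqrt{4\lambda^2D+\mathrm{RSS}_{k-1}}}+\rho\sqrt D\le2\lambda\sqrt D\Big(\sqrt{\mathrm{RSS}_k}-\sqrt{\mathrm{RSS}_{k-1}}\Big)+\rho\sqrt D.$$
The last step uses $\hat\epsilon_k^2\le4\le4\lambda^2D$. We insert these two relations and (16) into Lemma A.3, and sum over $k$:
$$\Phi_K-\Phi_0\le14\lambda\sqrt{D\,\mathrm{RSS}_K}+7\rho K\sqrt D-\frac14\sum_kw_k(z_k)\,\mathbf 1\{w_k(z_k)>1/K\}.$$

It remains to bound the two potentials. We have $\Phi_K\ge0$, because $0\in\mathcal M_{K+1}$. There are at most $N^3$ contrasts, and $\mu(1-\log\mu)\le3\mu\log N+N^{-3}$ by concavity. Hence
$$\Phi_0\le2\lambda^2D+3D\log N+1\le3\lambda^2D.$$
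Finally, the episodes with $w_k(z_k)\le1/K$ contribute at most $1\le\lambda^2D$ to the sum of the widths. Rearranging proves the theorem. ∎
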